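# One-Loop Quantization of General Conformal Gravity in Six Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop divergences of six-dimensional conformal gravity are computed for arbitrary values of its three couplings. They were previously known only for the special theory built from the $Q$-curvature. The running of the kinetic coupling does not depend on the other two couplings, and the theory is asymptotically free on an open set. We also determine, in every even dimension $d\ge4$, the discontinuity between conformal gravity and the limit of higher-derivative gravity. The conformal third ghost cancels identically. The proposed rule of subtracting $d/2$ minimally coupled scalars holds for the simplest deformation on scalar-flat metrics, but fails in general.

## 1. Introduction and Motivation

Conformal gravity exists in every even dimension $d\ge4$ and has only dimensionless couplings. In $d=4$, Fradkin and Tseytlin [1] obtained its one-loop divergences from those of quadratic gravity by switching off the $R^2$ coupling and subtracting two scalars. Rachwał [2] attributed these scalars to a third ghost of the conformal symmetry, with kinetic operator $\square^2$. He proposed that $d/2$ scalars must be subtracted in general, and suggested $d=6$ as a test. In $d=4$ the difference has also been traced to the conformal mode of the metric [3,4] and studied through partial gauge-fixing [5].

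### 1.1. The Situation in Six Dimensions

We use Euclidean signature, orthonormal frames, positive curvature for spheres, and $\Delta=-\square$. Let $C_{abcd}$ be the Weyl tensor, $P_{ab}$ the Schouten tensor and $J=P_{aa}$. Up to total derivatives, the conformal invariants in $d=6$ are
$$I_1=C_{acdb}C_{aefb}C_{ecdf},\qquad I_2=C_{abcd}C_{cdef}C_{efab},$$
$$I_3=-(\nabla_eC_{abcd})^2+16P_{ab}C_{acde}C_{bcde}-8JC^2 .$$
The Euler density $E_6$ is normalized to $5760$ on the unit sphere. We use the basis
$$L_Q=12I_1+3I_2-I_3,\qquad I_x=-13I_1-\tfrac{17}4I_2,\qquad I_y=36I_1+21I_2 .$$
Up to the Euler term, every conformal gravity with a flat-space propagator has the action
$$S=\alpha_C\int d^6x\sqrt g\,(L_Q+xI_x+yI_y).\tag1$$
We write its logarithmic divergence as $\Gamma_{\rm div}=-(4\pi)^{-3}\ln\Lambda_{\rm UV}\int\sqrt g\,b_6$.

At $x=y=0$, the $Q$-curvature theory, Einstein metrics are solutions and the Hessian factorizes. There $b_6$ was found in part by Pang [6] and completed in [7,8,9]. These methods do not cover other couplings, which are left open in [9]. Knorr [10] renormalized the general non-conformal six-derivative theory. His formulas have poles in the $R\square R$ coupling, which vanishes for (1).

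### 1.2. Main Results

**Theorem 1.** *For all $x,y$, up to total derivatives,*
$$b_6=-\tfrac{601}{2016}E_6+\tfrac{1639}{420}L_Q+\beta_xI_x+\beta_yI_y,\tag2$$
$$\beta_x=\tfrac{4211}{12600}+\tfrac{35}4x+\tfrac{91}8y-\tfrac{35}2xy+\tfrac{19}8y^2-\tfrac{73}{60}x^3+\tfrac{34}5x^2y-\tfrac{57}{20}xy^2-\tfrac{879}{40}y^3,$$
$$\beta_y=-\tfrac{1799}{7200}+\tfrac{35}{16}x+\tfrac{127}{32}y-\tfrac{55}8xy+\tfrac{215}{32}y^2-\tfrac13x^3+\tfrac{13}4x^2y-\tfrac{129}{16}xy^2+\tfrac{57}{32}y^3 .$$

Thus the running of $\alpha_C$ is independent of $x$ and $y$. A similar independence is known in six-dimensional $(\nabla F)^2+F^3$ gauge theory [11].

**Theorem 2.** *For $\alpha_C>0$, the one-loop flow is asymptotically free on an open set of couplings. There $1/\alpha_C\to0$, and $(x,y)$ tends to an attractive fixed point near $(2.01,\,0.37)$.*

### 1.3. Contents of the Article

Section 2 treats quantization and the discontinuity in any even dimension. Section 3 finds the spectrum of (1) on product backgrounds. Sections 4 and 5 prove the two theorems. Decimals in Sections 3 and 4 are exact unless marked otherwise.

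## 2. Covariant Quantization in Even Dimensions

For an elliptic operator $A$ with a spectral cut on a closed manifold, let $\mathcal B(A)=-\frac12\operatorname{res}\log A$, where res is the Wodzicki residue. The logarithmic divergence of $\frac12\ln\det A$ is $-\mathcal B(A)\ln\Lambda_{\rm UV}$. We use four known properties [12]:

- $\mathcal B$ is local, and continuous in the symbol.
- It is additive under products.
- Its variation is $\delta\mathcal B=-\frac12\operatorname{res}(A^{-1}\delta A)$.
- For a Laplace-type operator it is the integrated heat coefficient $(4\pi)^{-d/2}\int b_d$.

### 2.1. Gauge-Fixing and Ghost Fields

Write $g=e^{2\sigma}\bar g\,e^h$ with $h$ traceless. A conformal action does not depend on $\sigma$. Let $H$ be its Hessian in $h$, of order $d$, and let $\mathrm R$ be the conformal Killing operator.

We fix diffeomorphisms by a first-order condition $\mathcal Fh$ with weight $G$. We fix conformal transformations by the condition $\sigma$ with weight $G_c$. All principal symbols are taken $O(d)$-covariant, and we put $\mathcal H=H+\mathcal F^\dagger G\mathcal F$. The Faddeev–Popov matrix is triangular, with an algebraic conformal block. The total divergence is therefore
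$$\mathcal B[g]=\mathcal B(\mathcal H)+\mathcal B(G_c)-2\mathcal B(\mathcal F\mathrm R)-\mathcal B(G)-\mathcal B(G_c).\tag3$$
The last term is the conformal third ghost. It cancels the second term, which comes from $\sigma$, for every choice of $G_c$.

**Proposition 1.** *$\mathcal B[g]$ is gauge-independent and conformally invariant, also off shell.*

For $d=4$ see [1,13,14]. The proof follows the same idea.

*Proof.* Gauge invariance gives $H\mathrm R=\mathcal Z$. Here $\mathcal Z$ has order one, and its principal symbol is linear in the traceless field-equation tensor $\mathcal E$. Hence
$$\mathcal H^{-1}\mathcal F^\dagger G=(\mathrm R-\mathcal H^{-1}\mathcal Z)(\mathcal F\mathrm R)^{-1}.$$
When $\mathcal F$ or $G$ is varied in (3), the terms without $\mathcal Z$ cancel. The remainder is the residue of an operator of order $-d$, which depends only on its principal symbol. By $O(d)$ covariance, the angular average of that symbol is proportional to $\mathcal E_{aa}=0$.

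A conformal rescaling of $\bar g$ leaves $H$ and $\mathrm R$ unchanged. It changes only $\mathcal F$, $G$ and the fibre metrics, and multiplication operators have $\mathcal B=0$. ∎

### 2.2. The Limit from Higher-Derivative Gravity

Let $S'$ be a local scale-invariant action containing $R\Delta^{d/2-2}R$ with positive coefficient. Let $K$ be the Hessian of $S'[e^{2\sigma}g]$ in $\sigma$, and let $\mathcal B_\epsilon$ be the divergence of $S+\epsilon S'$. The argument above shows that $\mathcal B_\epsilon$ is independent of constant gauge parameters and of the parametrization, because scale invariance gives $\int\mathcal E_{aa}=0$.

**Proposition 2.** *In every even $d\ge4$, $\ \lim_{\epsilon\to0^+}\mathcal B_\epsilon[g]=\mathcal B[g]+\mathcal B(K)$.*

*Proof.* Use the same $\mathcal F$ and $G$, so that the diffeomorphism ghosts are unchanged. After the rescaling $\sigma\to\sigma/\sqrt\epsilon$, the gauge-fixed Hessian is $\operatorname{diag}(\mathcal H,K)+O(\sqrt\epsilon)$. This family is elliptic at $\epsilon=0$, and $\mathcal B$ is continuous. ∎

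The third-ghost description of [2] therefore gives the correct subtraction exactly when $\mathcal B(G_c)=\mathcal B(K)$.

### 2.3. Subtraction of $d/2$ Scalars

Take $S'=\int R\Delta^{d/2-2}R$ and a metric with constant $R$. Every closed conformal class contains one [15]. Since $\delta R=2(d-1)\big(\Delta-\frac R{d-1}\big)\sigma$, we get
$$K\propto\Delta^{d/2-2}\Big(\Delta-\frac R{d-1}\Big)^2\qquad(d\ge6).$$
In $d=4$, the identity $\sqrt g R^2\to\sqrt g\,(R+6\Delta\sigma-6(\nabla\sigma)^2)^2$ gives $K\propto\Delta(\Delta-R/3)$. Its coefficient is
$$b_4=\tfrac1{60}C^2-\tfrac1{180}{\rm GB}+\tfrac5{36}R^2 .$$
This is the entire discontinuity of [1], including the $R^2$ term. At $R=0$ we have $K\propto\Delta^{d/2}$ in every dimension, which proves the rule of [2] in this case.

The rule fails for other deformations. In $d=6$ take $S'=\int(J\Delta J+\kappa JP_{ab}P_{ab})$ at $R=0$. The $\kappa$-dependent part of $K$ has leading symbol $2\kappa\,p^2P_{ab}p_ap_b$. So $\mathcal B(K)$ is a polynomial in $\kappa$, with cubic term $-\frac{\kappa^3}{45(4\pi)^3}\int\operatorname{tr}P^3$.

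Now take the product of a two-sphere of curvature $6$ and a closed four-manifold of curvature $-1$. It has $R=0$ and $\operatorname{tr}P^3=81/16$. Hence $\mathcal B(K)=3\mathcal B(\Delta)$ for at most three values of $\kappa$.

## 3. Spectrum of Pure Conformal Gravity in $d=6$

We now quantize (1) directly. By Proposition 1 and the classification of conformally invariant integrals [16],
$$b_6=aE_6+\beta_QL_Q+\beta_xI_x+\beta_yI_y .$$
The coefficients are polynomials in $x,y$, because these couplings do not enter the principal symbol. On $S^6$ the cubic terms have zero Hessian. So $a$ is the constant $-601/2016$ given by the result $\mathcal B[S^6]=-601/21$ of [6]. Three further solutions will fix the rest.

### 3.1. Product Backgrounds

Let $M_1\times M_2$ be a product of spaces with dimensions $p+q=6$ and constant curvatures $k_1,k_2$. Indices $i,j$ refer to $M_1$, and Greek indices to $M_2$. Put
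$$\rho=k_1+k_2,\quad n=(p-1)(q-1),\quad\varrho_1=(p-1)k_1,\quad\varrho_2=(q-1)k_2 .$$
For planes in $M_1$, planes in $M_2$ and mixed planes, the components $\mathcal C_{ab}=C_{abab}$ are
$$\mathcal C_1=\tfrac{q(q-1)}{20}\rho,\qquad\mathcal C_2=\tfrac{p(p-1)}{20}\rho,\qquad\mathcal C_m=-\tfrac n{20}\rho .$$
The Schouten eigenvalues are $P_l=(k_l-\mathcal C_l)/2$. We have $(I_1,I_2)=(-0.51,\,1.56)\rho^3$ for $(p,q)=(2,4)$, and $(-1.62,\,0.72)\rho^3$ for $(3,3)$.

Write the Lagrangian as $(\nabla C)^2+F({\rm Riem})$. The function $F$ contains $uI_1+vI_2$, with $u=12-13x+36y$ and $v=3-\frac{17}4x+21y$. Consider curvature tensors with the symmetry of the background and sectional curvatures $\kappa_1,\kappa_2,\kappa_m$. For these, $\rho=\kappa_1+\kappa_2-2\kappa_m$ and
$$F=\tfrac{pqn}{10}\rho^2\big[(6p-10)\kappa_1+(6q-10)\kappa_2+\eta\rho\big].\tag4$$
Here $\eta=-3.2+6y$ for $(2,4)$. For $(3,3)$, $\eta=-9.6+z$ with $z=5x-12y$.

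Define $\Phi_1,\Phi_2,\Phi_m$ by $\delta F=\sum_{a,b}\Phi_{ab}\,\delta R_{abab}$, where $\Phi_{ab}$ is constant on blocks. The curvature is parallel, so the field equations are algebraic:
$$\varrho_1\Phi_1=\varrho_2\Phi_2=F/2.\tag5$$

### 3.2. Second Variation

Perturb the frame by $e^a\to e^a+\theta_{ab}e^b$, with $\theta$ symmetric. The connection and curvature change by
$$\omega_{c,ab}=\nabla_b\theta_{ac}-\nabla_a\theta_{bc},\qquad r_{abcd}=\nabla_c\omega_{d,ab}-\nabla_d\omega_{c,ab}-R_{abed}\theta_{ec}-R_{abce}\theta_{ed}.$$
Let $W$ and $\pi$ be the Weyl and Schouten parts of $r$. The quadratic action has three pieces:

1. the kinetic term $\|\nabla W+\omega\cdot C\|^2$;
2. the part of $F$ quadratic in $r$;
3. the second-order part $\mathcal A$ of $\int\sqrt g\,(\sum\Phi_{ab}R_{abab}-2F)$, with $\Phi$ and $F$ held at their background values.

To find $\mathcal A$, write the curvature form as $\bar\Omega+D\omega-\omega\wedge\omega$. Integrating by parts with $D\Phi=\omega\cdot\Phi$ and using (5) gives
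$$\mathcal A=\int\Big\{\sum_{a,b,e}(\Phi_{ae}+\Phi_{be}-\Phi_{ab})(\omega_{a,ae}\omega_{b,be}-\omega_{a,be}\omega_{b,ae})+F\Big[\frac{\sigma_2(\theta_1)}{p-1}+\frac{\sigma_2(\theta_2)}{q-1}-\sigma_2(\theta)\Big]\Big\}.$$
Here $2\sigma_2(\theta)=(\operatorname{tr}\theta)^2-\operatorname{tr}\theta^2$, and $\theta_1,\theta_2$ are the diagonal blocks.

Under $O(p)\times O(q)$, the tensor $W$ splits into inequivalent components $A$ with squared norms $N_A$. A subscript $0$ below removes all traces within each factor. Define
$$Z_{\alpha\beta}=\Big(\frac{r_{\gamma\alpha\gamma\beta}}{q-2}-\frac{r_{i\alpha i\beta}}p\Big)_0,\qquad V_{i\alpha}=\frac{r_{jij\alpha}}{p-1}-\frac{r_{\beta i\beta\alpha}}{q-1},$$
and define $Z_{ij}$ by exchanging the factors.

| $A$ | $N_A$ | ${\rm Cas}_A$ | $\langle P\rangle$ | $\langle\mathcal C\rangle$ | $16\zeta$ |
|---|---|---|---|---|---|
| $\mathsf W_2$ | $(r_{\alpha\beta\gamma\delta})_0^2$ | $4\varrho_2$ | $P_2$ | $\mathcal C_2$ | $0$ |
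| $\mathsf Y_2$ | $4(r_{\alpha\beta\gamma i})_0^2$ | $\varrho_1+3\varrho_2$ | $\frac{P_1+3P_2}4$ | $\frac{\mathcal C_2+\mathcal C_m}2$ | $0$ |
| $\mathsf{SS}$ | $(r_{i\alpha j\beta}+r_{j\alpha i\beta})_0^2$ | $2pk_1+2qk_2$ | $\frac{P_1+P_2}2$ | $\mathcal C_m$ | $4$ |
| $\mathsf{AA}$ | $3r_{ij\alpha\beta}^2$ | $2(p-2)k_1+2(q-2)k_2$ | $\frac{P_1+P_2}2$ | $\frac{\mathcal C_1+\mathcal C_2+\mathcal C_m}3$ | $-4$ |
| $\mathsf S_2$ | $p(q-2)Z_{\alpha\beta}^2$ | $2qk_2$ | $\frac{(q-2)P_1+(p+4)P_2}8$ | $\frac{p\mathcal C_2+(q-2)\mathcal C_m}4$ | $-(p-1)(q-2)$ |
| $\mathsf V$ | $2nV_{i\alpha}^2$ | $\varrho_1+\varrho_2$ | $\frac{(q+1)P_1+(p+1)P_2}8$ | $\frac{(q-1)\mathcal C_1+(p-1)\mathcal C_2+4\mathcal C_m}8$ | $-n$ |

There are also the mirror components $\mathsf W_1,\mathsf Y_1,\mathsf S_1$, and a singlet with $N_0=\frac{pqn}{10}\delta\rho^2$. The averages $\langle P\rangle$ and $\langle\mathcal C\rangle$ are those of $P_a$ and $\mathcal C_{ab}$ with weight $W_{abcd}^2$.

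The parts of the cubic invariants that are quadratic in $W$ are
$$I_2^{(2)}=6\sum\mathcal C_{ab}W_{abcd}^2,\qquad I_1^{(2)}=3\sum(\mathcal C_{ad}-\tfrac12\mathcal C_{ab})W_{abcd}^2-3\rho\,(W_{iaib})^2 .$$
On component $A$, the second expression equals $(\frac32\langle\mathcal C\rangle+3\rho\zeta)N_A$, which defines $\zeta$.

Let $\lambda_1,\lambda_2$ be the Lichnerowicz eigenvalues on the two factors, and let $\lambda=\lambda_1+\lambda_2$. On component $A$, the operator $-\nabla^2$ equals $\lambda-{\rm Cas}_A$. So $N_A$ appears with the coefficient $E_A=\lambda+m_A$, where
$$m_A=-{\rm Cas}_A+8J-16\langle P\rangle+\tfrac32(u+4v)\langle\mathcal C\rangle+3u\rho\zeta .$$
For the singlet, (4) gives $m_0=(6p-10)k_1+(6q-10)k_2+3\eta\rho$.

The term $\omega\cdot C$ lies in $\mathsf V$ and replaces $\nabla_eV_{i\alpha}$ by $\nabla_eV_{i\alpha}-\rho\,\omega_{e,i\alpha}$. The remaining cross terms are $-32\pi_{ab}C_{acde}W_{bcde}+16\pi_{aa}\,C\cdot W$. Altogether,
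$$\begin{aligned}\frac{S^{(2)}}{\alpha_C}=\mathcal A+\int\Big\{&\sum_AE_AN_A+2n\rho\,(2V_{i\alpha}\nabla_e\omega_{e,i\alpha}+\rho\,\omega_{e,i\alpha}^2)\\&-4\rho\big[p(p-1)(q-2)\pi_{\alpha\beta}Z_{\alpha\beta}+q(q-1)(p-2)\pi_{ij}Z_{ij}+n(q-p)\pi_{i\alpha}V_{i\alpha}\big]\\&+\tfrac{pqn}5\rho\,\delta\rho\,\big[(6p-10)\delta\kappa_1+(6q-10)\delta\kappa_2\big]\Big\}.\end{aligned}\tag6$$

### 3.3. Counting of Modes

We label sectors by the harmonic on each factor: scalar ($s$), transverse vector ($v$) or transverse traceless tensor ($t$). Put
$$a_1=\lambda_1/p,\quad\ell_1=a_1-k_1,\quad d_1=p(p-1)a_1\ell_1,\quad\mu_1=\lambda_1-2\varrho_1,$$
and likewise on $M_2$. Commuting derivatives gives the following norms for unit harmonics $f$, $A$, $t$ on $M_1$:
$$\|(\nabla\nabla f)_0\|^2=d_1,\qquad\|\nabla_it_{jk}-\nabla_jt_{ik}\|^2=2(\lambda_1-pk_1),$$
$$\|\nabla_{(i}A_{j)}\|^2=\tfrac{\mu_1}2,\qquad\|dA\|^2=2\lambda_1,\qquad\|(\nabla dA)_0\|^2=2\tfrac{p-2}{p-1}\lambda_1\mu_1 .$$
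The intrinsic curvature variation due to $t$ has Ricci part $\mu_1t$. Its Weyl part has squared norm $4\frac{p-3}{p-2}\mu_1(\mu_1+(p-2)k_1)$.

In the sectors $st$, $sv$ and $ss$ we choose a gauge slice with only $\theta_{\alpha\beta}$ nonzero. Then
$$r_{i\alpha j\beta}=-\nabla_i\nabla_j\theta_{\alpha\beta},\qquad r_{\alpha\beta i\gamma}=\nabla_i\omega_{\gamma,\alpha\beta},$$
and $r_{\alpha\beta\gamma\delta}$ is the intrinsic variation on $M_2$. Let $\Xi=2n\rho^2+\Phi_2-2\Phi_m$.

For the unit mode $\theta_{\alpha\beta}=ft_{\alpha\beta}$, put $Z=\frac{\mu_2}{q-2}-a_1$. Then (6) gives
$$\begin{aligned}H_{st}={}&4d_1E_{\mathsf{SS}}+8\lambda_1(\lambda_2-qk_2)E_{\mathsf Y_2}+4\tfrac{q-3}{q-2}\mu_2(\mu_2+(q-2)k_2)E_{\mathsf W_2}\\&+p(q-2)Z\,[ZE_{\mathsf S_2}-\rho(p-1)(\lambda_1+\mu_2)]+\Xi\lambda_1-\Phi_2\mu_2 .\end{aligned}$$

For the unit mode proportional to $f\nabla_{(\alpha}B_{\beta)}$,
$$\begin{aligned}H_{sv}/\lambda_1={}&4(p-1)\ell_1E_{\mathsf{SS}}+4\tfrac{q-2}{q-1}\lambda_2E_{\mathsf Y_2}+(q-2)a_1E_{\mathsf S_2}+\tfrac{p-1}{q-1}\mu_2E_{\mathsf V}\\&+\rho(p-1)[(q-2)\lambda_1+(q-1)\mu_2]+\Xi .\end{aligned}$$
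The sectors $ts$ and $vs$ follow by exchanging the factors.

The sector $vv$ has $\theta_{i\alpha}=A_iB_\alpha$. Its curvature is
$$r_{i\alpha j\beta}=\nabla_jA_i\nabla_\alpha B_\beta+\nabla_iA_j\nabla_\beta B_\alpha,\qquad r_{ijk\alpha}=-[\nabla_k(dA)_{ij}+k_1(\delta_{ik}A_j-\delta_{jk}A_i)]B_\alpha,$$
together with the mirror component. With $V=\frac{\lambda_1}{p-1}-k_1-\frac{\lambda_2}{q-1}+k_2$,
$$\begin{aligned}H_{vv}={}&4\mu_1\mu_2E_{\mathsf{SS}}+12\lambda_1\lambda_2E_{\mathsf{AA}}+8\tfrac{p-2}{p-1}\lambda_1\mu_1E_{\mathsf Y_1}+8\tfrac{q-2}{q-1}\lambda_2\mu_2E_{\mathsf Y_2}+2nV^2E_{\mathsf V}\\&+4n\rho V(\varrho_2-\varrho_1)+n\rho[2\rho-(q-p)V](\lambda-\varrho_1-\varrho_2)\\&-2\Phi_1\lambda_1-2\Phi_2\lambda_2+2\Phi_m(\varrho_1+\varrho_2).\end{aligned}$$

The sector $ss$ has $\theta_{\alpha\beta}=(\phi\,\delta_{\alpha\beta}+\chi\nabla_\alpha\nabla_\beta)f_1f_2$. Put $\vartheta=\phi-a_2\chi$, $\psi=\phi-k_2\chi$ and $U=(\ell_2-a_1)\phi+a_1a_2\chi$. Then $\delta\rho=2U$, $\delta\kappa_1=0$, $\delta\kappa_2=2\ell_2\phi$, and
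$$\begin{aligned}H_{ss}={}&4d_1d_2E_{\mathsf{SS}}\chi^2+q(p-2)d_1\vartheta^2[E_{\mathsf S_1}+q(q-1)\rho]\\&+p(q-2)d_2(\phi+a_1\chi)\big[E_{\mathsf S_2}(\phi+a_1\chi)-\rho(p-1)((q-2)\phi-\lambda_1\chi)\big]\\&+n\lambda_1\lambda_2\psi\big[(2E_{\mathsf V}+(q-p)(q-1)\rho)\psi-4\rho(\phi-(\lambda_2-\varrho_2)\chi)\big]\\&+\tfrac{2pqn}5U[E_0U+2\rho(6q-10)\ell_2\phi]+2n\rho^2\lambda_1(q\vartheta^2+d_2\chi^2)\\&+(2\Phi_m-\Phi_2)\lambda_1[q(q-1)\vartheta^2-d_2\chi^2]+q(q-1)(q-2)\Phi_2\ell_2\phi^2 .\end{aligned}$$

On shell, $H$ annihilates the gauge directions. Take a basis consisting of the slice vectors and the images of unit gauge parameters. A Schur complement then reduces the ratio of determinants in (3) to $\det H_{\rm slice}$ divided by the Gram determinant of this basis. Up to constants, the Gram determinant is $1$ for $st$ and $vv$, $\lambda_1$ for $sv$, and $d_1d_2$ for $ss$. We call the quotient $D$, normalized to leading term $\lambda^N$. The degrees $N$ are $3,3,2,4$ respectively.

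On both backgrounds, expanding and using (5) gives $H_{ss}/pq=h_1\phi^2+2a_1a_2h_2\phi\chi+a_1a_2h_3\chi^2$, where
$$h_1=a_1\ell_1w_1+a_2\ell_2w_2+\ell_1\ell_2w_3,\qquad h_2=\ell_2w_2-\ell_1w_1,$$
$$h_3=k_2\ell_1w_1+k_1\ell_2w_2+\ell_1\ell_2w_4 .$$
The linear polynomials $w_l$ are listed in Section 4. Dividing $h_1h_3-a_1a_2h_2^2$ by $\ell_1\ell_2$ gives
$$D_{ss}\propto a_1\ell_1w_1(w_4-w_1)+a_2\ell_2w_2(w_4-w_2)+(2a_1a_2+a_1k_1+a_2k_2)w_1w_2+w_3h_3.\tag7$$

## 4. One-Loop Divergences

### 4.1. Mode Sums

We take both factors closed and hyperbolic, so that there are no conformal Killing vectors. The only exceptional modes then involve a constant harmonic. They contribute $O({\rm Vol}\,M_1+{\rm Vol}\,M_2)$. Passing to finite covers of large degree removes them without changing the local density.

Accordingly, the transverse heat traces are differences of the local ones: vector minus scalar, and traceless tensor minus vector. We normalize them per unit volume and omit powers of $4\pi$. The standard spectra [17] give the following, with $k$ the curvature of the factor.

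In dimension 3,
$$\Theta_s=\tau^{-3/2}e^{k\tau},\qquad\Theta_v=2\tau^{-3/2}(1-2k\tau),\qquad\Theta_t=2\tau^{-3/2}(1-8k\tau)e^{-3k\tau}.$$
In dimension 2, listing the coefficients of $(k\tau)^0,\dots,(k\tau)^3$,
$$\tau\Theta_s=(1,\tfrac13,\tfrac1{15},\tfrac4{315}),\qquad\Theta_v=\Theta_s-2k,\qquad\Theta_t=-6ke^{-2k\tau}.$$
In dimension 4, in the same notation, $\tau^2\Theta_s=(1,2,\frac{29}{15},\frac{74}{63})$ and
$$\tau^2e^{6k\tau}\Theta_v=3(1,4,\tfrac{79}{15},-\tfrac{1436}{315}),\qquad\tau^2e^{6k\tau}\Theta_t=5(1,-4,-\tfrac{181}{15},-\tfrac{4796}{315}).$$

In each sector let $l_1,l_2$ be the eigenvalues shifted by convenient constants, and let $L=l_1+l_2$. Write their heat traces as $\sum A_i\tau^{i-p/2}$ and $\sum B_j\tau^{j-q/2}$, and expand
$$\ln(D/L^N)=\sum_{r\ge1}\sum_{a\ge0}D_{ra}\,(l_1/L)^aL^{-r}.$$
A term in this series contributes minus the residue at $\delta=0$ of its mode sum weighted by $L^{-\delta}$. Represent the power of $L$ by a Mellin integral, and replace $l_1$ by $-\partial_\tau$ acting on the first heat trace. The sector then contributes
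$$N\sum_{i+j=3}A_iB_j-\sum_{r+i+j=3}\ \sum_aD_{ra}A_iB_j\frac{(p/2-i)_a}{(a+r-1)!}\tag8$$
to $b_6$, where $(\cdot)_a$ is the rising factorial.

### 4.2. The Background with $p=q=3$

For $k_1=k_2$, equation (5) holds for all couplings. All expressions are homogeneous in the curvature, so we formally set $k_1=k_2=1$. Then
$$m_{\mathsf Y}=2+3x-1.5z,\quad m_{\mathsf{SS}}=-2-9x+1.5z,\quad m_{\mathsf{AA}}=-6+5x+0.5z,$$
$$m_{\mathsf S}=4+9x-3z,\quad m_{\mathsf V}=-12+3z,\quad m_0=-41.6+6z,$$
$$\Phi_1=\Phi_2=-11.52+7.2z,\qquad2\Phi_m=40.96-9.6z .$$
With $b=\lambda-1.6+5x+z$, we find $w_1=w_2=3.6b$, $w_3=4.8(b-5x)$ and $w_4=21.6(b-10x)$. Putting $L=\lambda-4$ and $\Pi=(L+1.6)(L+2.4)$,
$$\begin{aligned}D_{st}&=L\Pi+x[L(9\mu_2-7\lambda_1)+32\lambda_1]+zL(\lambda_1-3\mu_2-2.4),\\D_{sv}&=\Pi+x(2\mu_2-7\lambda_1+32)+z(\lambda_1-2.4),\\D_{vv}&=L[\Pi+x(2L+32)-2.4z],\\D_{ss}&=b^2(\lambda-2.4)(\lambda-4)-4xb(\lambda-6)(3\lambda-8)+80x^2(\lambda_1-3)(\lambda_2-3).\end{aligned}$$
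Formula (8) gives these coefficients.

| | $st+ts$ | $sv+vs$ | $vv$ | $ss$ | total |
|---|---|---|---|---|---|
| $1$ | −4784/75 | −35.36 | −896/75 | 24656/375 | −45.344 |
| $x$ | 703.68 | −216.2 | 239.36 | −111.84 | 615 |
| $z$ | −12.48 | 22.44 | −19.2 | −12.96 | −22.2 |
| $x^2$ | −436 | −129.75 | 96 | 66 | −403.75 |
| $xz$ | 115.2 | 37.5 | −9.6 | 6.4 | 149.5 |
| $z^2$ | −15.2 | −2.15 | 0 | 3.6 | −13.75 |
| $x^3$ | −98/3 | 1715/48 | −16/3 | 64/3 | 305/16 |
| $x^2z$ | 50 | −271/16 | 0 | −22 | 177/16 |
| $xz^2$ | −20 | 43/16 | 0 | 1 | −261/16 |
| $z^3$ | 8/3 | −7/48 | 0 | −1/3 | 35/16 |

On this background $E_6=0$, so the last column equals
$$-46.08\,\beta_Q+144\,\beta_x-345.6\,\beta_y.\tag9$$

### 4.3. The Backgrounds with $p=2$, $q=4$

Put $k=k_2$, $s=\rho(4y-x)$ and $t=\rho y$. Then
$$m_{\mathsf W_2}=6\rho-12k+4.5s,\quad m_{\mathsf Y_2}=-0.5\rho-4k-1.125s,\quad m_{\mathsf{SS}}=4k+3s-12t,$$
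$$m_{\mathsf{AA}}=-2\rho+4k-1.5s+12t,\qquad m_{\mathsf S_2}=-4\rho-4k-6s+6t,$$
$$m_{\mathsf V}=-2\rho+8k+9t,\qquad m_0=-7.6\rho+12k+18t,$$
$$\Phi_1=\rho(-4.32\rho+28.8k+21.6t),\qquad\Phi_2=\rho(1.68\rho+4.8k+3.6t),$$
$$2\Phi_m=\rho(3.36\rho-14.4k-10.8t).$$
For $\rho\ne0$, the field equation (5) becomes
$$\mathcal G\equiv t(2\rho-3k)-\tfrac15(2\rho^2-13\rho k+20k^2)=0 .$$
At $y=0$ its roots are $k_1/k_2=3$ and $3/2$. So for small $y$ there are two distinct hyperbolic solutions.

With $L=\lambda_1+\mu_2$, we find on $\mathcal G=0$
$$\begin{aligned}D_{st}&=L^3+L(\lambda_1f_1+\mu_2f_2)+\lambda_1g_1+\mu_2g_2,\\D_{sv}&=L^2+\lambda_1f_1+\mu_2f_3+g_1,\\D_{vv}&=L^3+L(\lambda_1f_4+\mu_2f_3)+\lambda_1g_3+\mu_2g_1,\\D_{vs}&=(\mu_1+\lambda_2)^2+\mu_1f_5+\lambda_2f_6+g_4 .\end{aligned}$$
Transverse traceless tensors on a surface have $\mu_1=0$ and excite only the component $\mathsf{SS}$. This gives $D_{ts}=\lambda_2D_{vs}|_{\mu_1=0}$. The coefficients are
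$$f_1=-2\rho+14k-6t,\quad f_2=2\rho-2k+s+2t,\quad f_3=-\rho+10k-s+t,$$
$$f_4=-5\rho+26k+9t,\quad f_5=\rho+2k+9t,\quad f_6=2\rho-2k+3s-12t,$$
$$\begin{aligned}g_1&=1.44\rho^2-9.6\rho k+24k^2-s(4\rho+2k)+t(20.8\rho-16k),\\g_2&=-0.56\rho^2+6.4\rho k-8k^2+6sk-1.2t\rho,\\g_3&=7.44\rho^2-57.6\rho k+120k^2-18sk+t(144k-25.2\rho),\\g_4&=-0.56\rho^2+6.4\rho k-8k^2-12sk+t(10.8\rho+48k).\end{aligned}$$
With $M=2\ell_1+4\ell_2$, the polynomial $D_{ss}$ is the right side of (7) divided by $5.4$, where
$$w_1=1.2(M-3.6\rho+22k+18t),\qquad w_2=7.2(M+2.4\rho-2k-5s+8t),$$
$$w_3=3.6(M-0.6\rho+10k+3t),\qquad w_4=19.2(M+0.9\rho+4k-4.5t).$$

In (8) we take $(l_1,l_2)=(\lambda_1,\mu_2)$ for $st,sv,vv$. We take $(\mu_1,\lambda_2)$ for $vs,ts$, and $(2\ell_1,4\ell_2)$ for $ss$. The first term of (8), summed over sectors, contributes
$$\tfrac17(2208\rho^3+18800\rho^2k-42096\rho k^2-42800k^3)$$
to $60\,b_6$. The second term, including its sign, contributes to $60\,b_6$ as follows.

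| | $st$ | $ts$ | $vv$ | $sv$ | $vs$ | $ss$ |
|---|---|---|---|---|---|---|
| $\rho^3$ | 0 | −921.6 | −14.4 | −151.2 | 202.2 | −407.04 |
| $\rho^2k$ | 552 | 6105.6 | 464.4 | 698.4 | −634.8 | −2739.2 |
| $\rho k^2$ | −3400 | −10224 | 1320 | −1992 | 184 | −220.8 |
| $k^3$ | 21160 | 5040 | −24 | 2424 | 248 | −3856 |
| $s\rho^2$ | −6 | −2160 | −896.4 | 813.6 | 356.4 | −247.2 |
| $s\rho k$ | −3600 | 2160 | 1080 | −2160 | −720 | 4862.4 |
| $sk^2$ | 0 | 0 | −1440 | 1440 | 1440 | −3936 |
| $t\rho^2$ | −24 | 12528 | 4849.2 | −3754.8 | −2043 | −115.2 |
| $t\rho k$ | 14040 | −12528 | −7452 | 10368 | 4284 | −8620.8 |
| $tk^2$ | 0 | 0 | 7920 | −7920 | −7920 | 6816 |
| $s^2\rho$ | −140 | −1620 | 111 | 324 | −153 | 1478 |
| $s^2k$ | 60 | 1620 | 36 | −276 | −468 | −972 |
| $st\rho$ | 790 | 12960 | −1842 | −684 | 1440 | −5476 |
| $stk$ | 960 | −12960 | −504 | 624 | 3312 | 6696 |
| $t^2\rho$ | −1640 | −25920 | 4728 | −1800 | −2907 | 9488 |
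| $t^2k$ | −8760 | 25920 | 954 | 516 | −4302 | −14184 |
| $s^3$ | −20 | 0 | 12 | 12 | −108 | 392 |
| $s^2t$ | −30 | 0 | −117 | 18 | 1053 | −1572 |
| $st^2$ | −240 | 0 | 684 | 144 | −3726 | 1464 |
| $t^3$ | 560 | 0 | −2766 | 474 | 4239 | −2336 |

On these backgrounds,
$$E_6=1152k_1k_2^2,\qquad L_Q=2.88\rho^2(10k-\rho),\qquad I_x=0,\qquad I_y=14.4\rho^3 .$$
Adding all the entries gives
$$\begin{aligned}b_6={}&-\tfrac{601}{2016}E_6+\tfrac{1639}{420}L_Q-3.598\rho^3+\tfrac1{60}\,\mathcal G\,(216\rho+432k+624s-48t)\\&+\tfrac1{60}\big[\rho^2(10989t-1890s)+\rho t(5940s-17955t)\\&\qquad\quad+288s^3-648s^2t-1674st^2+171t^3\big].\end{aligned}\tag{10}$$

### 4.4. Summary of the Computation

The term with $\mathcal G$ in (10) vanishes on shell. The two solutions have different values of $k/\rho$, so $L_Q$ and $I_y$ are independent on them. Hence $\beta_Q=1639/420$.

The remaining terms of (10) equal $14.4\rho^3\beta_y$. Substituting $s=\rho(4y-x)$ and $t=\rho y$ gives the stated $\beta_y$. Equation (9), with $z=5x-12y$, then gives $\beta_x$. These identities hold on an open set of couplings, and therefore everywhere by polynomiality. This proves Theorem 1. ∎

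In the customary basis $b_6=aE_6+\sum c_iI_i$, the result reads
$$c_1=\tfrac{1639}{35}-13\beta_x+36\beta_y,\qquad c_2=\tfrac{1639}{140}-\tfrac{17}4\beta_x+21\beta_y,\qquad c_3=-\tfrac{1639}{420}.$$

The following checks are not needed for the proof.

- At $x=y=0$ we get $(c_1,c_2,c_3)=(\frac{1507}{45},\frac{635}{126},-\frac{1639}{420})$, in agreement with [7,8,9]. These values were not used as input.
- On Einstein backgrounds at $x=y=0$, the sector polynomials factorize as in [6].
- The formulas can be continued formally in $p$, which tests the coupling dependence on a further background. Take $p=-1$, $k_1=-3$, $k_2=1$ and $(x,y)=-\varepsilon(\frac{23}3,\frac{25}{12})$. Evaluating (8) directly gives the shift $6867\varepsilon+138993.75\varepsilon^2-35873.92\varepsilon^3$ of $b_6$, with the last figure rounded. This agrees with (2).

## 5. Asymptotic Freedom

Absorbing (2) into the couplings gives
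$$(4\pi)^3\frac{d\alpha_C}{d\ln\mu}=\frac{1639}{420},\qquad\dot x=X\equiv\beta_x-\tfrac{1639}{420}x,\qquad\dot y=Y\equiv\beta_y-\tfrac{1639}{420}y .$$
The dot denotes the derivative in the time $T$ defined by $dT=d\ln\mu/[(4\pi)^3\alpha_C]$. For $\alpha_C>0$, both $\alpha_C$ and $T$ tend to infinity with $\mu$.

On the rectangle $[1.9,2.1]\times[0.35,0.39]$, the quadratic polynomials $\partial X$ and $\partial Y$ satisfy
$$\partial_xX<-5,\qquad-10<\partial_yX<0,\qquad-1<\partial_xY<0,\qquad\partial_yY<-6 .$$
At two corners we have
$$X(1.9,0.39)>0.47,\qquad Y(1.9,0.39)<-0.07,$$
$$X(2.1,0.35)<-0.52,\qquad Y(2.1,0.35)>0.06 .$$
Both $X$ and $Y$ decrease in both variables, so the flow points inward along the whole boundary.

The derivative bounds give $\partial_xX+\frac13|\partial_yX|<0$ and $\partial_yY+3|\partial_xY|<0$, uniformly on the rectangle. The flow is therefore a strict contraction in the norm $\max(|\delta x|,3|\delta y|)$. So the rectangle contains exactly one fixed point, and it attracts the whole rectangle. One Newton step from $(2,\,0.376)$ places it at approximately $(2.01,\,0.37)$. This proves Theorem 2. ∎

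## 6. Conclusions

The one-loop divergences of six-dimensional conformal gravity are now determined for all couplings. The kinetic coupling always runs with the coefficient $1639/420$, and an open set of theories is asymptotically free. The $Q$-curvature theory is not preserved by the flow.

In every even dimension, the discontinuity with higher-derivative gravity is the divergence of the conformal-mode operator $K$. It depends on the deformation, and it is not in general that of $d/2$ minimally coupled scalars. Theorem 1 and Proposition 2 together predict the conformal limit of the beta functions of [10]. We have not carried out that comparison.

All statements here concern one loop. They do not settle the effect of the conformal anomaly at higher orders, or the question of unitarity.

## References

1. E. S. Fradkin and A. A. Tseytlin, Nucl. Phys. B 201 (1982) 469.
2. L. Rachwał, *Introduction to Quantization of Conformal Gravity*, arXiv:2204.13856.
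3. I. Antoniadis, P. O. Mazur and E. Mottola, Nucl. Phys. B 388 (1992) 627.
4. A. Salvio and A. Strumia, *Agravity up to infinite energy*, arXiv:1705.03896.
5. R. Martini, G. Paci, D. Sauro, G. P. Vacca and O. Zanusso, arXiv:2404.05665.
6. Y. Pang, Phys. Rev. D 86 (2012) 084039, arXiv:1208.0877.
7. M. Beccaria and A. A. Tseytlin, JHEP 09 (2017) 123.
8. R. Aros, F. Bugini and D. E. Díaz, arXiv:1911.06891.
9. L. Casarin, C. Kennedy and G. Tartaglino-Mazzucchelli, arXiv:2403.07509.
10. B. Knorr, *One-loop renormalisation of cubic gravity in six dimensions*, arXiv:2109.09857.
11. J. A. Gracey, Phys. Rev. D 93 (2016) 025025; L. Casarin and A. A. Tseytlin, JHEP 08 (2019) 159.
12. S. Scott, *The Residue Determinant*, arXiv:math/0406268.
13. I. L. Shapiro and A. G. Zheksenaev, Phys. Lett. B 324 (1994) 286.
14. I. L. Buchbinder, P. M. Lavrov, T. M. Sangy and I. L. Shapiro, arXiv:2608.09858.
15. J. M. Lee and T. H. Parker, Bull. Amer. Math. Soc. 17 (1987) 37.
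16. L. Bonora, P. Pasti and M. Bregola, Class. Quantum Grav. 3 (1986) 635; S. Deser and A. Schwimmer, Phys. Lett. B 309 (1993) 279.
17. R. Camporesi and A. Higuchi, J. Math. Phys. 35 (1994) 4217.
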